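\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Cond}[Def]{Condition}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ha}{\dim_{\mathcal{H}}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title{Random fields in Wiener chaos: fractal dimensions and local times from second moments alone}
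\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider random fields with independent components in a finite sum of Wiener chaoses. We prove that the Hausdorff and box-counting dimensions of their images and graphs are those of the Gaussian field with the same mean square increments. Berman's criterion for the existence of local times also carries over, with an arbitrarily small loss in the exponent. Nothing is assumed about kernels or densities. In particular, every non-zero self-similar process of index $h\in(0,1)$ with stationary increments in a Wiener chaos has local times and a graph of dimension $2-h$. For an arbitrary Borel Hurst function, the Hausdorff dimension of the graph of a multifractional Hermite process does not depend on its order. The proof moves the field along a random rational curve in Wiener space and uses decoupling for the moment curve.
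\end{abstract}

\section{Introduction}

Much of the fractal geometry of a centred Gaussian process $X$ can be read from its covariance. Suppose that $\|X(t)-X(s)\|_{L^2(\Omega)}$ is comparable to $|t-s|^h$ for some $h\in(0,1)$, as it is for fractional Brownian motion. Then, almost surely, the graph of $X$ has Hausdorff dimension $2-h$, the process has local times, and its typical level sets have dimension $1-h$. There are similar formulas for vector-valued fields and for fractal sets of times, see \cite{Berman,GH,Kahane,Xiao}. The lower bounds all rest on the boundedness of the Gaussian density, which gives
\begin{equation}\label{eq:gauss}
\Pb\left(|X(t)-X(s)|\leq x\,\|X(t)-X(s)\|_{L^2(\Omega)}\right)\leq x .
\end{equation}

The most studied non-Gaussian relatives of fractional Brownian motion live in Wiener chaoses. Throughout, $W$ is an isonormal Gaussian process over a separable Hilbert space and $I_d$ is the multiple Wiener--It\^o integral of order $d$. We write $\mathcal{P}_d$ for the sum of the Wiener chaoses of orders $0,\ldots,d$. Equivalently, $\mathcal{P}_d$ is the closure in $L^2(\Omega)$ of the polynomials of degree at most $d$ in finitely many of the variables $W(e)$, see \cite{NP}. When the Hilbert space is $L^2(\R)$, set
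\begin{equation}\label{eq:generator}
f_h(s,\bx):=\prod_{\ell=1}^d(s-x_\ell)_+^{\frac{h-1}{d}-\frac12},
\qquad X_d(t,h):=I_d\left(\int_0^tf_h(s,\cdot)\,ds\right)
\end{equation}
for $t\geq0$ and $h\in(\frac12,1)$. For fixed $h$, this is the Hermite process of order $d$. Loosveldt \cite{Loosveldt} introduced the \textit{multifractional Hermite process} $X_d^{H(\cdot)}(t):=X_d(t,H(t))$, where the Hurst function $H$ takes its values in a compact subset of $(\frac12,1)$. The case $d=1$ is multifractional Brownian motion. Many other self-similar processes with stationary increments can be built in $\mathcal{P}_d$, see \cite{Arras,BT}.

In $\mathcal{P}_d$, inequality \eqref{eq:gauss} is false. Its substitute is the Carbery--Wright inequality \cite{CW}, which has $x^{1/d}$ on the right-hand side, and this exponent cannot be improved in general. For this reason, Arras \cite{Arras} obtained bounds that do not match for the ranges and graphs of his processes. For the same reason, under a H\"older condition on $H$, the Hausdorff dimension of the graph of $X_d^{H(\cdot)}$ over an interval is only located in \cite{Loosveldt} between
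\[ 1+\frac{1-\min H}{d}\qquad\text{and}\qquad 2-\min H .\]
It is proved there that the second value is the correct one for $d=2$. The same is conjectured for every $d$, and the suggested approach is to prove that densities are bounded.

That approach has since been pursued for particular kernels. Local times of the Rosenblatt process were studied in \cite{KNSV}. Loosveldt, Nachit, Nourdin and Tudor \cite{LNNT} proved that the finite-dimensional distributions of Hermite processes are absolutely continuous. Moldavskaya \cite{Mold} proved that their densities are in the Schwartz class, which yields the conjectured dimension when $H$ is constant. These arguments use the form of the kernel \eqref{eq:generator}, and their conclusion fails for other processes. For example, the product of a fractional Brownian motion and an independent Gaussian variable is self-similar with stationary increments, and it has unbounded densities.

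In this paper we show that neither densities nor kernels matter. \textit{For any field with independent components in $\mathcal{P}_d$ which is H\"older continuous in $L^2(\Omega)$, the dimensions of images and graphs are almost surely the same as for the Gaussian field with the same mean square increments.} We also obtain local times and the dimension of level sets from second moments. To our knowledge, no such result was available for any $d\geq2$.

The reason lies in a connection with restricted families of projections. Take a single standard Gaussian variable $\xi$ and the field $X(x)=x_0+x_1\xi+\cdots+x_d\xi^d$. Our theorem then says that a Borel set $E\subset\R^{d+1}$ is mapped by $x\mapsto\sum_\ell x_\ell\theta^\ell$ onto a set of dimension $\min\{1,\ha E\}$, for almost every $\theta$. For $d=1$ this is Marstrand's theorem. For $d=2$ it is a case of a conjecture of F\"assler and Orponen \cite{FO}, proved in \cite{GGM,PYZ}; see \cite{Harris} for the corresponding statement on positive length. For general $d$ it is a theorem of Gan, Guo and Wang \cite{GGW}. Any proof of our result must therefore contain a proof of this special case. We show that, conversely, a quantitative form of this special case controls the whole of $\mathcal{P}_d$, in infinitely many variables.

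The harmonic analysis that we need is a local smoothing estimate, Proposition \ref{prop:smoothing}. It belongs to a known family of estimates \cite{KLO,PS,Wolff,Zahl}, and the use of such estimates for dimension problems is also known \cite{HKLO,Wolff}. We claim no novelty for it. We derive it, in the form required here, from the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} by the iteration of Pramanik and Seeger \cite{PS}. The new step is the passage from Wiener space to this estimate, Proposition \ref{prop:lift}. It elaborates on the classical device of rotating between two independent copies of a Gaussian vector, which was used for polynomials by Kane \cite{Kane}.

Section \ref{sec:main} contains the definitions, the main statements and the strategy. Section \ref{sec:curves} is deterministic and deals with averages along polynomial curves. In Section \ref{sec:lift} we prove the moment inequality on which everything else rests. Local times are treated in Section \ref{sec:local}, and fractal dimensions in Section \ref{sec:dim}. Section \ref{sec:hermite} returns to multifractional Hermite processes.

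\section{Preliminaries, strategy and main results}\label{sec:main}

We write $\N=\{0,1,\ldots\}$. The letter $c$ denotes positive deterministic constants and $C$ denotes almost surely finite random ones. Both may change from line to line. The notation $a\asymp b$ means $c^{-1}b\leq a\leq cb$. The image of a measure $\nu$ under a map $g$ is $g_*\nu$. The family of half-open dyadic cubes of side $2^{-n}$ in a Euclidean space is $\mathcal{D}_n$.

The following condition is in force until the end of Section \ref{sec:dim}, with integers $d,m,N\geq1$.

\begin{Cond}\label{cond}
The set $T\subset\R^N$ is a product of compact non-degenerate intervals. The field $X=(X^1,\ldots,X^m)$, indexed by $T$, has independent components, and $X^i(t)\in\mathcal{P}_d$ for all $i$ and $t$. For some $a>0$, the pseudo-distances
\[ \rho_i(s,t):=\|X^i(t)-X^i(s)\|_{L^2(\Omega)} \]
satisfy $\rho_i(s,t)\leq c|t-s|^a$.
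\end{Cond}

The components need not be centred or identically distributed, and some of them may be deterministic. We use two standard facts about $\mathcal{P}_d$. The first is hypercontractivity \cite[Section 2.8]{NP}. The second is \cite[Theorem 8]{CW}, which passes from polynomials to $\mathcal{P}_d$ by approximation in $L^2(\Omega)$.

\begin{Lemma}\label{lem:CW}
For every non-zero $F\in\mathcal{P}_d$, every $q\geq2$ and every $x>0$,
\[ \|F\|_{L^q(\Omega)}\leq c_{d,q}\|F\|_{L^2(\Omega)}
\qquad\text{and}\qquad
\Pb\left(|F|\leq x\|F\|_{L^2(\Omega)}\right)\leq c_d\,x^{1/d}.\]
\end{Lemma}

By Kolmogorov's criterion, $X$ has a modification which is H\"older continuous of order $a/2$ and whose supremum norm has moments of all orders. We always work with this modification.

\begin{Lemma}\label{lem:modulus}
Almost surely, for every $\eps\in(0,1)$ there is $C$ such that
\[ |X^i(t)-X^i(s)|\leq C\rho_i(s,t)^{1-\eps}\qquad\text{for all $i$ and all $s,t\in T$.}\]
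\end{Lemma}

\begin{proof}
Let $T_n$ be a $2^{-2n/a}$-net of $T$ with at most $c2^{2nN/a}$ points. Markov's inequality with a high moment and the Borel--Cantelli lemma give, almost surely,
\[ |X^i(u)-X^i(u')|\leq C2^{\eps n}\rho_i(u,u')\qquad\text{for all $n$ and all $u,u'\in T_n$.}\]
Suppose that $\rho_i(s,t)\leq2^{-n}$. Moving $s$ and $t$ to nearest points of $T_n$ changes $X^i$ by at most $C2^{-n}$ and $\rho_i$ by at most $c2^{-n}$. Hence $|X^i(t)-X^i(s)|\leq C2^{-(1-\eps)n}$. The case $\rho_i(s,t)>1$ follows from the boundedness of $X^i$.
\end{proof}

We refer to \cite{BP} for the Hausdorff dimension $\ha$ and for Frostman's lemma. For a bounded set $A$, let $\mathcal{N}_n(A)$ be the number of cubes of $\mathcal{D}_n$ which meet $A$. The lower and upper box-counting dimensions of $A$ are the lower and upper limits of $n^{-1}\log_2\mathcal{N}_n(A)$. The next quantities involve only the $\rho_i$. The second is an anisotropic version of the capacities used by Falconer \cite{Falconer} for linear projections.

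\begin{Def}\label{def:frostman}
For $t\in T$ and $R\in(0,\infty)^m$, let
\[ B(t,R):=\{s\in T:\rho_i(s,t)\leq R_i\text{ for all }i\}. \]
Given $\gamma\geq0$, a probability measure $\nu$ on $T$ is \textit{$\gamma$-regular} if there is $c$ such that, for all $t$ and $R$,
\begin{equation}\label{eq:regular}
\nu(B(t,R))\leq c\,r^\gamma\prod_{i=1}^m\frac{R_i}{r},\qquad\text{where } r:=\min_iR_i .
\end{equation}
For a non-empty Borel set $E\subseteq T$, we denote by $\dim_\rho E$ the supremum of the $\gamma$ for which $E$ carries a $\gamma$-regular probability measure. We also set
\[ \mathcal{I}_n(\nu):=\iint\prod_{i=1}^m\min\left\{1,\frac{2^{-n}}{\rho_i(s,t)}\right\}d\nu(s)\,d\nu(t),
\qquad \Capa_n(E):=\sup_\nu\frac1{\mathcal{I}_n(\nu)},\]
where the supremum is over the finitely supported probability measures on $E$.
\end{Def}

Inequality \eqref{eq:regular} is automatic for $r\geq1$, so a $\gamma$-regular measure is $\gamma'$-regular for all $\gamma'\in[0,\gamma]$. When all the $\rho_i$ are comparable to a single $\rho$, it is the usual Frostman condition for the balls of $\rho$. Here is our main result.

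\begin{Thm}\label{thm:dim}
For every non-empty Borel set $E\subseteq T$, almost surely,
\[ \ha X(E)=\min\{m,\dim_\rho E\}
\qquad\text{and}\qquad
\log\mathcal{N}_n(X(E))=\log\Capa_n(E)+o(n).\]
If $\dim_\rho E>m$, then $X(E)$ has positive Lebesgue measure almost surely.
\end{Thm}

The graph $\mathcal{G}_X(E):=\{(t,X(t)):t\in E\}$ is the image of $E$ under the field obtained by adding to $X$ the $N$ deterministic components $t_1,\ldots,t_N$. This field also satisfies Condition \ref{cond}. Moreover, replacing each $\rho_i$ by a comparable pseudo-distance leaves $\dim_\rho$ unchanged and changes $\Capa_n$ by a bounded factor. We thus obtain the following universality principle.

\begin{Cor}\label{cor:universal}
Let $X$ and $Y$ satisfy Condition \ref{cond} with the same $T$ and $m$, but possibly different orders $d$. Assume that, for all $i$,
\[ \|X^i(t)-X^i(s)\|_{L^2(\Omega)}\asymp\|Y^i(t)-Y^i(s)\|_{L^2(\Omega)} .\]
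Then, for every non-empty Borel set $E\subseteq T$, the Hausdorff dimension and the lower and upper box-counting dimensions of $X(E)$ are almost surely constant and equal to those of $Y(E)$. The same holds for $\mathcal{G}_X(E)$ and $\mathcal{G}_Y(E)$. In particular, one may take for $Y$ the centred Gaussian field with independent components such that $\E[Y^i(s)Y^i(t)]=\E[X^i(s)X^i(t)]$.
\end{Cor}

We turn to local times. From now on, we fix
\begin{equation}\label{eq:exponents}
k:=2d(2d-1),\qquad q:=k(k+1),\qquad p:=\frac{q}{q-1}\in(1,2).
\end{equation}

\begin{Def}
Let $\nu$ be a finite Borel measure on $T$. If the occupation measure $X_*\nu$ is absolutely continuous on $\R^m$, its density $\mathcal{L}_\nu$ is the \textit{local time} of $X$ with respect to $\nu$.
\end{Def}

\begin{Thm}\label{thm:local}
Let $\eta\in(0,1]$ and let $\nu$ be a finite Borel measure on $T$ such that
\[ \mathcal{E}_\eta(\nu):=\iint\prod_{i=1}^m\rho_i(s,t)^{-1-\eta}\,d\nu(s)\,d\nu(t)<\infty .\]
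Then $\mathcal{L}_\nu$ exists almost surely and, with $c$ independent of $\nu$,
\[ \E\|\mathcal{L}_\nu\|_{L^p(\R^m)}^p\leq c\,\nu(T)^{2-p}\,\mathcal{E}_\eta(\nu)^{p-1}.\]
\end{Thm}

For centred Gaussian fields, the classical criterion \cite{Berman,GH} is this statement with $\eta=0$ and $p=2$. For fields with a single index, the two theorems give all the familiar formulas.

\begin{Thm}\label{thm:index}
Assume that $\rho_i(s,t)\asymp|t-s|^h$ for all $i$, where $h\in(0,1)$. For every non-empty Borel set $E\subseteq T$, the following statements hold almost surely.
\begin{enumerate}[(a)]
\item $\ha X(E)=\min\{m,\frac1h\ha E\}$.
\item $\ha\mathcal{G}_X(E)=\min\{\frac1h\ha E,\ \ha E+m(1-h)\}$.
\item If $\ha E>mh$, then the essential supremum over $x\in\R^m$ of $\ha(E\cap X^{-1}(x))$ equals $\ha E-mh$.
\item If $N>mh$, then $X$ has a local time in $L^p(\R^m)$ with respect to Lebesgue measure, and $\ha X^{-1}(X(t))=N-mh$ for almost every $t\in T$.
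\end{enumerate}
\end{Thm}

A non-zero $h$-self-similar process with stationary increments in $\mathcal{P}_d$ satisfies $\rho(s,t)=c|t-s|^h$. Theorem \ref{thm:index} therefore applies to all such processes with $h\in(0,1)$, including those of \cite{Arras,BT}. Vectors of independent processes with different indices are covered by Corollary \ref{cor:universal}. For multifractional Hermite processes, no regularity of the Hurst function is needed.

\begin{Thm}\label{thm:hermite}
Let $K\subset(\frac12,1)$ be compact and let $H:\R_+\to K$ be any Borel function. For every $d\geq1$, the process $X_d^{H(\cdot)}$ almost surely has a local time on every bounded interval. For every non-empty Borel set $E\subseteq\R_+$, the Hausdorff dimensions of its image and of its graph over $E$ are almost surely constant, and these constants do not depend on $d$.
\end{Thm}

\begin{Rmk}
Independence of the components cannot be weakened to orthogonality. Let $U$ be a centred stationary Gaussian process of unit variance whose increments have $L^2(\Omega)$ norm comparable to $|t-s|^h$, with $h\in(0,1)$. Then $(U,U^2-1)$ stays on a parabola, whereas the Gaussian process with the same covariance has a range of dimension $\min\{2,1/h\}$.

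The exponent $p$ in \eqref{eq:exponents} is not meant to be optimal, but it has to tend to $1$ as $d\to\infty$. Indeed, let $X$ be the $d$th power of a Brownian motion on $[1,2]$, with $d\geq2$. Then $\rho(s,t)\asymp|t-s|^{1/2}$. With positive probability the local time of $X$ is of order $x^{1/d-1}$ as $x\downarrow0$, so it does not belong to $L^{d/(d-1)}(\R)$. In particular, the $L^2$ method of the Gaussian theory cannot prove Theorem \ref{thm:local}.
\end{Rmk}

All the results above come from one inequality. Fix an even real Schwartz function $\varphi$ on $\R$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\varphi_j:=2^j\varphi(2^j\cdot)$. Let $\Delta_0$ be the convolution with $\varphi_0$ and, for $j\geq1$, let $\Delta_j$ be the convolution with $\varphi_j-\varphi_{j-1}$. For $\bj\in\N^m$, set $|\bj|:=j_1+\cdots+j_m$ and $\Delta_{\bj}:=\Delta_{j_1}\otimes\cdots\otimes\Delta_{j_m}$.

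\begin{Thm}\label{thm:key}
For every $\eps>0$ there is $c$ such that, for every finite Borel measure $\nu$ on $T$ and every $\bj\in\N^m$,
\[ \E\|\Delta_{\bj}X_*\nu\|_{L^p(\R^m)}^p\leq c\,2^{\eps|\bj|}\,\nu(T)^{2-p}
\left(\iint\prod_{i=1}^m\frac{2^{j_i}}{(1+2^{j_i}\rho_i(s,t))^2}\,d\nu(s)\,d\nu(t)\right)^{p-1}.\]
\end{Thm}

Let us explain the strategy for $m=1$. We build a rational curve $\theta\mapsto W^\theta$ of isonormal processes which passes through $2d$ independent copies of $W$. Along this curve, $X(t)$ becomes a polynomial in $\theta$, divided by a fixed positive function. Let $\Xi(t)\in\R^{k+1}$ be the vector of its coefficients. If an increment of $\Xi$ is small, then $2d$ independent copies of the increment of $X$ are small. So the Carbery--Wright exponent $1/d$ improves to $2$ for $\Xi$. Now $X$ has the law of a projection of $\Xi$ in a direction of the moment curve, and decoupling shows that such projections lose almost nothing on average over $\theta$. Since all of them have the same law, the average bound is a bound for $X$ itself.

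\section{Averages along polynomial curves}\label{sec:curves}

In this section, $k$ and $q$ are free parameters. For $x=(x_0,\ldots,x_k)\in\R^{k+1}$, we write
\[ P_x(\theta):=x_0+x_1\theta+\cdots+x_k\theta^k,\qquad \Gamma(\theta):=(\theta,\ldots,\theta^k).\]
The \textit{spectrum} of a function is the support of its Fourier transform, normalized so that $y\mapsto e^{i\lambda y}$ has spectrum $\{\lambda\}$. We recall the decoupling theorem for the moment curve \cite{BDG}, in its form for functions with spectrum near the curve; see also \cite{GLYZ}.

\begin{Lemma}\label{lem:BDG}
Let $k\geq2$, $q=k(k+1)$ and $\eps>0$. There is $c$ with the following property. Let $n$ be a power of $2$ and let $J_a:=[\frac an,\frac{a+1}n]$ for $0\leq a<n$. If each $F_a\in L^q(\R^k)$ has its spectrum within distance $n^{-k}$ of $\Gamma(J_a)$, then
\[ \Big\|\sum_aF_a\Big\|_{L^q}\leq c\,n^\eps\Big(\sum_a\|F_a\|_{L^q}^2\Big)^{1/2}.\]
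\end{Lemma}

For a compact set $\Lambda\subset\R$, let $L^q_\Lambda$ be the space of all $f\in L^q([0,1]\times\R)$ such that $f(\theta,\cdot)$ has its spectrum in $\Lambda$ for almost every $\theta$. We use the representative which is continuous in the second variable. For such an $f$, the function
\[ \mathcal{A}_kf(x):=\int_0^1f(\theta,P_x(\theta))\,d\theta \]
is bounded on $\R^{k+1}$, by Bernstein's inequality. Minkowski's inequality gives
\begin{equation}\label{eq:trivial}
\int_\R|\mathcal{A}_kf(x)|^q\,dx_0\leq\|f\|_{L^q}^q\qquad\text{for all }x_1,\ldots,x_k .
\end{equation}
Also, $\mathcal{A}_kf(x+z)=\mathcal{A}_kf^z(x)$, where $f^z(\theta,y):=f(\theta,y+P_z(\theta))$ belongs to $L^q_\Lambda$ and has the same norm as $f$. Hence any bound for $\mathcal{A}_k$ from $L^q_\Lambda$ to $L^q(U)$ also holds, with the same constant, on every translate of $U$. We refer to this as \textit{translation invariance}.

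\begin{Prop}\label{prop:smoothing}
Let $k\geq1$, $k(k+1)\leq q<\infty$ and $\eps>0$, and let $\Lambda\subset\R\setminus\{0\}$ be compact. There is $c$ such that, for all $M\geq1$ and $f\in L^q_\Lambda$,
\[ \int_{\R\times[-M,M]^k}|\mathcal{A}_kf(x)|^q\,dx\leq c\,M^\eps\|f\|_{L^q}^q .\]
\end{Prop}

\begin{proof}
For given $k$, it is enough to treat $q=k(k+1)$. Indeed, compose $\mathcal{A}_k$ with a smooth Fourier multiplier in the second variable which equals $1$ near $\Lambda$ and has compact support in $\R\setminus\{0\}$. The resulting operator is bounded on $L^\infty$, and the Riesz--Thorin theorem gives the larger exponents.

We argue by induction on $k$. For $k=1$ and $q=2$, Plancherel's theorem in $x_0$ and then in $x_1$ gives
\[ \|\mathcal{A}_1f\|_{L^2(\R^2)}^2=c\int_0^1\!\!\int_\Lambda|\widehat f(\theta,\lambda)|^2\,\frac{d\lambda}{|\lambda|}\,d\theta\leq c\|f\|_{L^2}^2,\]
where the Fourier transform acts on the second variable.

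Let now $k\geq2$ and $q=k(k+1)$. Let $n\geq2^{k+1}$ be a power of $2$, to be chosen in terms of $k$ and $\eps$ only, and put $L_0:=2kn^k$. By a finite smooth partition of $\Lambda$ and a dilation of the second variable, we may assume that $\Lambda=[1,1+1/L_0]$. For $1\leq L\leq M$, set
\[ U(L):=\R\times[-M,M]^{k-1}\times[-L,L],\]
and let $\kappa(L)$ be the best constant in the inequality
\[ \int_{U(L)}|\mathcal{A}_kf|^q\leq\kappa(L)\|f\|_{L^q}^q,\qquad f\in L^q_\Lambda .\]
It is finite by \eqref{eq:trivial}. For fixed $x_k$, the function $\mathcal{A}_kf$ is $\mathcal{A}_{k-1}$ applied to $(\theta,y)\mapsto f(\theta,y+x_k\theta^k)$. The induction hypothesis therefore yields
\begin{equation}\label{eq:base}
\kappa(L)\leq cL_0M^\eps\qquad\text{if }L\leq L_0 .
\end{equation}

Suppose that $L\geq L_0$. Take a Schwartz function $\psi\geq0$ on $\R$ with spectrum in $[-1,1]$ and with $\psi\geq1$ on $[-1,1]$. Put
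\[ w(x):=\psi(x_k/L)\prod_{\ell=1}^{k-1}\psi(x_\ell/M),\qquad F_a:=w\,\mathcal{A}_k(\one_{J_a}f),\]
where $\one_{J_a}$ acts on the variable $\theta$. Fix $x_0$. As a function of $(x_1,\ldots,x_k)$, the average $\mathcal{A}_k(\one_{J_a}f)$ has its spectrum in $\{\lambda\Gamma(\theta):\lambda\in\Lambda,\ \theta\in J_a\}$. Hence the spectrum of $F_a(x_0,\cdot)$ lies within distance $2\sqrt k/L_0\leq n^{-k}$ of $\Gamma(J_a)$. We apply Lemma \ref{lem:BDG} with $\eps/q$, then H\"older's inequality in $a$, and we integrate in $x_0$. This gives
\begin{equation}\label{eq:decoupled}
\int_{U(L)}|\mathcal{A}_kf|^q\leq c\,n^{\eps+q/2-1}\sum_a\int_{\R^{k+1}}w^q\,|\mathcal{A}_k(\one_{J_a}f)|^q,
\end{equation}
with $c$ independent of $n$.

Next, we rescale each term. Let $f_a(\theta,y):=f(\frac{a+\theta}n,y)$, and define a linear map $S_a$ of $\R^{k+1}$ by $P_{S_ax}(\theta)=P_x(\frac{a+\theta}n)$. Then $f_a\in L^q_\Lambda$ and
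\[ \mathcal{A}_k(\one_{J_a}f)(x)=\frac1n\,\mathcal{A}_kf_a(S_ax),\qquad\|f_a\|_{L^q}^q=n\|\one_{J_a}f\|_{L^q}^q .\]
Explicitly,
\[ (S_ax)_\ell=n^{-\ell}\sum_{i=\ell}^k\binom i\ell\Big(\frac an\Big)^{i-\ell}x_i .\]
So $\det S_a=n^{-q/2}$ and, since $n\geq2^{k+1}$, we have $S_aU(L)\subseteq U(L/n^k)$. By translation invariance, the integral of $|\mathcal{A}_k(\one_{J_a}f)|^q$ over any translate of $U(L)$ is at most
\[ n^{-q}\,n^{q/2}\,\kappa(L/n^k)\;n\,\|\one_{J_a}f\|_{L^q}^q .\]
We tile $\R^{k+1}$ by translates of $U(L)$ and use the rapid decay of $\psi$. In \eqref{eq:decoupled}, all the powers of $n$ except $n^\eps$ cancel, and we obtain
\[ \kappa(L)\leq c_0\,n^\eps\,\kappa(L/n^k),\]
where $c_0$ depends only on $k$ and $\eps$. Choose $n$ so large that $c_0\leq n^\eps$. Starting from $L=M$, we iterate until $L<L_0$, which takes at most $\log M/(k\log n)$ steps. With \eqref{eq:base}, we get $\kappa(M)\leq cM^{\eps+2\eps/k}$. As $\eps$ is arbitrary, the induction is complete.
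\end{proof}

We need this estimate in a dual form, for products of $m$ curves. Fix a continuous function $v:[0,1]\to(0,\infty)$. For $\bt\in[0,1]^m$ and $\bx=(x^1,\ldots,x^m)\in(\R^{k+1})^m$, let
\begin{equation}\label{eq:projection}
\pi_{\bt}(\bx):=\left(\frac{P_{x^1}(\theta_1)}{v(\theta_1)},\ldots,\frac{P_{x^m}(\theta_m)}{v(\theta_m)}\right)\in\R^m .
\end{equation}
For a finite measure $\sigma$ on $(\R^{k+1})^m$, with total mass $|\sigma|$, put
\[ \mathcal{C}_{\bj}(\sigma):=(\sigma\otimes\sigma)\left\{(\bx,\mathbf{y}):|x^i-y^i|_\infty\leq2^{-j_i}\text{ for all }i\right\}.\]

\begin{Prop}\label{prop:projection}
Let $k\geq2$, $q=k(k+1)$, $p=q/(q-1)$ and $\eps\in(0,1)$. There is $c$ such that, for all $L\geq1$, all finite measures $\sigma$ supported in $[-L,L]^{(k+1)m}$ and all $\bj\in\N^m$,
\[ \int_{[0,1]^m}\|\Delta_{\bj}(\pi_{\bt})_*\sigma\|_{L^p(\R^m)}^p\,d\bt
\leq c\,L^m2^{\eps|\bj|}\,|\sigma|^{2-p}\left(2^{|\bj|}\mathcal{C}_{\bj}(\sigma)\right)^{p-1}.\]
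\end{Prop}

\begin{proof}
For $f\in L^q([0,1]^m\times\R^m)$, set
\[ \mathcal{T}_{\bj}f(\bx):=\int_{[0,1]^m}(\Delta_{\bj}f)(\bt,\pi_{\bt}(\bx))\,d\bt,\]
where $\Delta_{\bj}$ acts on the second variable. We claim that, for every translate $U$ of $[-2L,2L]^{(k+1)m}$,
\begin{equation}\label{eq:tensor}
\int_U|\mathcal{T}_{\bj}f|^q\leq c\,L^{km}\,2^{(\eps-k)|\bj|}\,\|f\|_{L^q}^q .
\end{equation}
By Fubini's theorem, applied to one factor at a time, it suffices to prove this for $m=1$. In that case $\mathcal{T}_jf(x)=\mathcal{A}_k\widetilde f(2^jx)$, where
\[ \widetilde f(\theta,y):=(\Delta_jf)\big(\theta,2^{-j}y/v(\theta)\big),\qquad\|\widetilde f\|_{L^q}^q\leq c\,2^j\|f\|_{L^q}^q .\]
For $j=0$, the claim follows from \eqref{eq:trivial}. For $j\geq1$, the spectrum of $\widetilde f(\theta,\cdot)$ lies in a fixed compact subset of $\R\setminus\{0\}$. Proposition \ref{prop:smoothing} and translation invariance then bound the left-hand side of \eqref{eq:tensor} by $c\,2^{-j(k+1)}(2^jL)^\eps\,2^j\|f\|_{L^q}^q$. This proves the claim.

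In the variable $x^i$, the spectrum of $\mathcal{T}_{\bj}f$ lies in a ball of radius $c2^{j_i}$ centred at the origin. Hence $\mathcal{T}_{\bj}f=\mathcal{T}_{\bj}f*\phi_{\bj}$, where
\[ \phi_{\bj}(\bx):=\prod_i2^{(k+1)j_i}\phi(2^{j_i}x^i) \]
for a fixed even Schwartz function $\phi$. Let $u_{\bj}$ be the uniform probability density on $\prod_i[0,2^{-j_i}]^{k+1}$, and let $g:=\sigma*u_{\bj}$. This function is supported in $[-2L,2L]^{(k+1)m}$. Since $\phi$ decays rapidly, $|\phi_{\bj}|$ is dominated by a combination of translates of $u_{\bj}$ with non-negative coefficients of sum at most $c$. Therefore, by H\"older's inequality and \eqref{eq:tensor},
\begin{align*}
\left|\iint f(\bt,y)\,\big(\Delta_{\bj}(\pi_{\bt})_*\sigma\big)(y)\,dy\,d\bt\right|
&=\left|\int\mathcal{T}_{\bj}f\,d\sigma\right|
\leq c\sup_{\mathbf{z}}\int|\mathcal{T}_{\bj}f(\bx+\mathbf{z})|\,g(\bx)\,d\bx\\
&\leq c\left(L^{km}2^{(\eps-k)|\bj|}\right)^{1/q}\|f\|_{L^q}\|g\|_{L^p}.
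\end{align*}
Finally, $\|g\|_{L^1}=|\sigma|$ and $\|g\|_{L^2}^2\leq2^{(k+1)|\bj|}\mathcal{C}_{\bj}(\sigma)$, so that
\[ \|g\|_{L^p}^p\leq\|g\|_{L^1}^{2-p}\|g\|_{L^2}^{2(p-1)}\leq|\sigma|^{2-p}\left(2^{(k+1)|\bj|}\mathcal{C}_{\bj}(\sigma)\right)^{p-1}.\]
We conclude by duality, since $p/q=p-1$ and $k(p-1)\leq1$.
\end{proof}

\section{A rational curve in Wiener space}\label{sec:lift}

We return to the values of $k$, $q$ and $p$ fixed in \eqref{eq:exponents}. The next proposition represents each component of $X$, in law, as a projection of a field with much better small ball probabilities.

\begin{Prop}\label{prop:lift}
There is a positive polynomial $v$, depending only on $d$, with the following property. If $X$ satisfies Condition \ref{cond} with $m=1$, then there is a continuous $\R^{k+1}$-valued field $\Xi$ on $T$ such that:
\begin{enumerate}[(a)]
\item for every $\theta\in[0,1]$, the field $t\mapsto P_{\Xi(t)}(\theta)/v(\theta)$ has the same law as $X$ on $C(T)$;
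\item $\sup_{t\in T}|\Xi(t)|_\infty$ has moments of all orders;
\item for all $s,t\in T$ and $r>0$,
\[ \Pb\left(|\Xi(t)-\Xi(s)|_\infty\leq r\right)\leq c\left(1+\frac{\rho_1(s,t)}r\right)^{-2}.\]
\end{enumerate}
\end{Prop}

\begin{proof}
Choose distinct points $\theta_1,\ldots,\theta_{2d}$ in $[0,1]$. Let $z_1,\ldots,z_{2d}$ be the associated Lagrange polynomials: they have degree $2d-1$ and $z_a(\theta_b)=\one_{a=b}$. Put
\[ V:=1+\sum_{a=1}^{2d}z_a^2,\qquad u_0:=\frac{2-V}{V},\qquad u_a:=\frac{2z_a}{V}\quad(1\leq a\leq2d).\]
This is the inverse stereographic projection of the curve $(z_1,\ldots,z_{2d})$, so $\sum_{a=0}^{2d}u_a^2=1$. Moreover, $V(\theta_b)=2$ and $u_a(\theta_b)=\one_{a=b}$ for $0\leq a\leq2d$. Let $W_0,\ldots,W_{2d}$ be independent copies of $W$. For every $\theta$,
\[ W^\theta:=\sum_{a=0}^{2d}u_a(\theta)W_a \]
is an isonormal process, and $W^{\theta_b}=W_b$. For $F\in\mathcal{P}_d$, let $F^\theta$ be the random variable which has the same kernels as $F$, integrated with respect to $W^\theta$. The map $F\mapsto F^\theta$ is linear and preserves joint laws.

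Set $v:=V^d$. Suppose first that $F$ is a polynomial of degree at most $d$ in finitely many variables $W(e)$. The functions $V$ and $Vu_a$ are polynomials of degree at most $2(2d-1)$. Hence $v(\theta)F^\theta$ is a polynomial in $\theta$ of degree at most $2d(2d-1)=k$. Fix distinct nodes $\tau_0,\ldots,\tau_k$ in $[0,1]$, with Lagrange polynomials $\ell_0,\ldots,\ell_k$. For each $\theta$, we then have, almost surely,
\begin{equation}\label{eq:lagrange}
v(\theta)F^\theta=\sum_{b=0}^k\ell_b(\theta)\,v(\tau_b)\,F^{\tau_b}.
\end{equation}
Both sides are continuous functions of $F$ in $L^2(\Omega)$. So \eqref{eq:lagrange} holds for every $F\in\mathcal{P}_d$.

Each field $t\mapsto X(t)^{\tau_b}$ is a copy of $X$, and we take its continuous modification. We define $\Xi(t)$ by the identity between polynomials
\[ P_{\Xi(t)}=\sum_{b=0}^kv(\tau_b)\,X(t)^{\tau_b}\,\ell_b .\]
Then $\Xi$ is continuous and satisfies (b). By \eqref{eq:lagrange}, for each $t$ and $\theta$, we have $P_{\Xi(t)}(\theta)/v(\theta)=X(t)^\theta$ almost surely. This proves (a).

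For (c), we may assume that $\rho_1(s,t)>0$. Let $F:=X(t)-X(s)$. If $|\Xi(t)-\Xi(s)|_\infty\leq r$, then, almost surely,
\[ |F^{\theta_b}|\leq|P_{\Xi(t)-\Xi(s)}(\theta_b)|\leq(k+1)r\qquad\text{for }b=1,\ldots,2d .\]
These $2d$ variables are independent copies of $F$. By Lemma \ref{lem:CW}, the probability of this event is at most $c(r/\rho_1(s,t))^{2d/d}$. It is also at most $1$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We may assume that $\eps<1$. Apply Proposition \ref{prop:lift} to each component of $X$, on a product of $m$ probability spaces. We get a field $\Xi=(\Xi^1,\ldots,\Xi^m)$ whose $m$ blocks are independent. Since the components of $X$ are independent, $\pi_{\bt}\circ\Xi$ has the law of $X$ for every $\bt\in[0,1]^m$, where $\pi_{\bt}$ is given by \eqref{eq:projection}. With $\sigma:=\Xi_*\nu$, it follows that
\[ \E\|\Delta_{\bj}X_*\nu\|_{L^p}^p=\E\int_{[0,1]^m}\|\Delta_{\bj}(\pi_{\bt})_*\sigma\|_{L^p}^p\,d\bt .\]
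We use Proposition \ref{prop:projection} with $L:=1+\sup_T|\Xi|_\infty$, and then H\"older's inequality with exponents $1/(2-p)$ and $1/(p-1)$. The right-hand side is at most
\[ c\,2^{\eps|\bj|}\,\nu(T)^{2-p}\left(\E L^{\frac m{2-p}}\right)^{2-p}\left(2^{|\bj|}\,\E\,\mathcal{C}_{\bj}(\sigma)\right)^{p-1}.\]
The moment of $L$ is finite by (b), and it does not depend on $\nu$. By independence and (c),
\begin{align*}
\E\,\mathcal{C}_{\bj}(\sigma)&=\iint\prod_{i=1}^m\Pb\left(|\Xi^i(t)-\Xi^i(s)|_\infty\leq2^{-j_i}\right)d\nu(s)\,d\nu(t)\\
&\leq c\iint\prod_{i=1}^m\left(1+2^{j_i}\rho_i(s,t)\right)^{-2}d\nu(s)\,d\nu(t).\qedhere
\end{align*}
\end{proof}

\section{Local times}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $\eta\in(0,1]$ and $\rho>0$, we have
\[ \frac{2^j}{(1+2^j\rho)^2}\leq\frac{2^j}{(2^j\rho)^{1+\eta}}=2^{-\eta j}\rho^{-1-\eta}.\]
Theorem \ref{thm:key} with $\eps=\eta(p-1)/2$ therefore gives
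\[ \E\|\Delta_{\bj}X_*\nu\|_{L^p}^p\leq c\,2^{-\eps|\bj|}\,\nu(T)^{2-p}\,\mathcal{E}_\eta(\nu)^{p-1}.\]
Hence the series $\sum_{\bj}\Delta_{\bj}X_*\nu$ converges absolutely in $L^p(\Omega\times\R^m)$, and almost surely in $L^p(\R^m)$. Its partial sums over $\{0,\ldots,n\}^m$ are the convolutions of $X_*\nu$ with $\varphi_n^{\otimes m}$, which converge to $X_*\nu$ as distributions. The sum is thus a density of $X_*\nu$, and the triangle inequality gives the announced bound.
\end{proof}

\begin{Cor}\label{cor:positive}
If $\nu$ is $\gamma$-regular for some $\gamma>m$, then $\mathcal{L}_\nu$ exists almost surely.
\end{Cor}

\begin{proof}
Let $D$ be a positive upper bound for all the $\rho_i$. For $\bj\in\N^m$, let $R^{\bj}:=(D2^{-j_1},\ldots,D2^{-j_m})$. We split the range of each $\rho_i$ dyadically and use \eqref{eq:regular}:
\[ \int\prod_i\rho_i(s,t)^{-1-\eta}\,d\nu(s)\leq c\sum_{\bj}2^{(1+\eta)|\bj|}\,\nu(B(t,R^{\bj}))
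\leq c\sum_{\bj}2^{\eta|\bj|-(\gamma-m)\max_ij_i}.\]
The last series converges when $m\eta<\gamma-m$, so Theorem \ref{thm:local} applies.
\end{proof}

\section{Fractal dimensions of images, graphs and level sets}\label{sec:dim}

We first derive from Theorem \ref{thm:key} an estimate at a single scale.

\begin{Prop}\label{prop:scale}
For every $\eps>0$ there is $c$ such that, for every probability measure $\nu$ on $T$ and every $n\in\N$,
\[ \E\sum_{Q\in\mathcal{D}_n}\big(X_*\nu(Q)\big)^p\leq c\,2^{\eps n}\,\mathcal{I}_n(\nu)^{p-1}.\]
\end{Prop}

\begin{proof}
Write $\mu:=X_*\nu$. Let $\psi\geq0$ be a Schwartz function on $\R^m$ with spectrum in $[-1,1]^m$ and with $\psi\geq1$ on $[-1,1]^m$. Put $\psi_n:=2^{nm}\psi(2^n\cdot)$. On each cube $Q\in\mathcal{D}_n$, we have $\psi_n*\mu\geq2^{nm}\mu(Q)$. Moreover, $\psi_n*\mu=\sum_{\bj\in\{0,\ldots,n\}^m}\psi_n*\Delta_{\bj}\mu$. By Young's and H\"older's inequalities,
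\[ 2^{nm(p-1)}\sum_{Q\in\mathcal{D}_n}\mu(Q)^p\leq\|\psi_n*\mu\|_{L^p}^p\leq c\,(n+1)^{m(p-1)}\sum_{\bj\in\{0,\ldots,n\}^m}\|\Delta_{\bj}\mu\|_{L^p}^p .\]
For $j\leq n$, we have $2^j(1+2^j\rho)^{-2}\leq2^n\min\{1,2^{-n}/\rho\}$. It remains to apply Theorem \ref{thm:key} with $\eps/(2m)$.
\end{proof}

The following form of the mass distribution principle turns such bounds into lower bounds on the Hausdorff dimension.

\begin{Lemma}\label{lem:mass}
Let $\mu$ be a finite Borel measure on a Euclidean space and let $\gamma>0$. Assume that there is $c$ such that $\sum_{Q\in\mathcal{D}_n}\mu(Q)^p\leq c\,2^{-n\gamma(p-1)}$ for all $n$. Then $\ha A\geq\gamma$ for every Borel set $A$ with $\mu(A)>0$.
\end{Lemma}

\begin{proof}
Let $0<\gamma'<\gamma$. The cubes $Q\in\mathcal{D}_n$ with $\mu(Q)>2^{-n\gamma'}$ have total mass at most $c\,2^{-n(\gamma-\gamma')(p-1)}$. Remove from $A$ all these cubes, for all $n\geq n_0$. If $n_0$ is large, the remaining set $A'$ has positive measure. It satisfies $\mu(A'\cap Q)\leq2^{-n\gamma'}$ for all $n\geq n_0$ and $Q\in\mathcal{D}_n$. Hence $\ha A'\geq\gamma'$.
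\end{proof}

We will also use the following bound. Since the $\rho_i$ are bounded, splitting their values above $2^{-n}$ dyadically gives, for every probability measure $\nu$ on $T$,
\begin{equation}\label{eq:dyadic}
\mathcal{I}_n(\nu)\leq c\,(n+1)^m\sup_{t\in T}\ \sup_{R\in[2^{-n},\infty)^m}\nu(B(t,R))\prod_{i=1}^m\frac{2^{-n}}{R_i}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
\textit{Lower bound for the Hausdorff dimension.} Let $0<\gamma<\min\{m,\dim_\rho E\}$ and let $\nu$ be a $\gamma$-regular probability measure on $E$. After restricting and normalizing it, we may assume that it is carried by a compact set $E_0\subseteq E$. Since $\gamma<m$, inequalities \eqref{eq:regular} and \eqref{eq:dyadic} give $\mathcal{I}_n(\nu)\leq c(n+1)^m2^{-n\gamma}$. Let $0<\gamma'<\gamma$. By Proposition \ref{prop:scale} with $\eps$ small,
\[ \E\sum_{n\in\N}2^{n\gamma'(p-1)}\sum_{Q\in\mathcal{D}_n}\big(X_*\nu(Q)\big)^p<\infty .\]
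By Lemma \ref{lem:mass}, $\ha X(E_0)\geq\gamma'$ almost surely. Letting $\gamma$ and $\gamma'$ increase along sequences, we get $\ha X(E)\geq\min\{m,\dim_\rho E\}$ almost surely. If $\dim_\rho E>m$, we can take $\gamma>m$ instead. Then $X(E_0)$ has positive Lebesgue measure by Corollary \ref{cor:positive}.

\textit{Upper bound for the Hausdorff dimension.} Fix an outcome for which Lemma \ref{lem:modulus} holds, and let $0<\gamma<\ha X(E)$. The set $X(E)$ is analytic. By Frostman's lemma \cite[Appendix B]{BP}, it carries a probability measure $\mu$ which gives mass at most $Cr^\gamma$ to every cube of side $r$. The map $X:E\to X(E)$ has a universally measurable right inverse \cite[Theorem 18.1]{Kechris}. Hence $\mu=X_*\nu$ for some probability measure $\nu$ on $E$.

Let $R\in(0,\infty)^m$ and $r=\min_iR_i$. The set $X(B(t,R))$ lies in a box with sides $CR_i^{1-\eps}$. This box is covered by at most $C\prod_i(R_i/r)$ cubes of side $r^{1-\eps}$. Therefore $\nu$ is $(1-\eps)\gamma$-regular. It follows that $\ha X(E)\leq\dim_\rho E$, and the bound $\ha X(E)\leq m$ is trivial.

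\textit{Covering numbers.} Since the $\rho_i$ are bounded, $\Capa_n(E)$ is finite. Choose deterministic probability measures $\nu_n$ on $E$ such that $\mathcal{I}_n(\nu_n)\leq2/\Capa_n(E)$. By Proposition \ref{prop:scale} and the Borel--Cantelli lemma, almost surely, for all $n$,
\[ \sum_{Q\in\mathcal{D}_n}\big(X_*\nu_n(Q)\big)^p\leq C\,2^{2\eps n}\Capa_n(E)^{1-p}.\]
By H\"older's inequality, the left-hand side is at least $\mathcal{N}_n(X(E))^{1-p}$. As $\eps$ is arbitrary, we obtain $\log\mathcal{N}_n(X(E))\geq\log\Capa_n(E)-o(n)$.

Conversely, fix again an outcome for which Lemma \ref{lem:modulus} holds. For each cube of $\mathcal{D}_n$ which meets $X(E)$, pick one point of $E$ mapped into that cube. Let $\nu$ be the uniform probability measure on these points. If all the $R_i$ are at least $2^{-n}$, the set $X(B(t,R))$ meets at most $C2^{\eps mn}\prod_i(2^nR_i)$ cubes of $\mathcal{D}_n$. So \eqref{eq:dyadic} gives
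\[ \frac1{\Capa_n(E)}\leq\mathcal{I}_n(\nu)\leq\frac{C(n+1)^m\,2^{\eps mn}}{\mathcal{N}_n(X(E))},\]
which is the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
\textit{Upper bounds.} They only use the fact that $X$ is H\"older continuous of every order $h'<h$. Let $\beta>\ha E$ and cover $E$ by subsets $U_l$ of $T$, with diameters at most $r_l$, such that $\sum_lr_l^\beta$ is as small as we wish. The image $X(U_l)$ lies in a cube of side $Cr_l^{h'}$. The graph over $U_l$ lies in one such cube of $\R^{N+m}$, and also in the union of $Cr_l^{-m(1-h')}$ cubes of side $r_l$. This gives the upper bounds in (a) and (b). If $\ha E>mh$, we also have
\[ \int_{\R^m}\sum_lr_l^{\beta-mh'}\,\one_{\overline{X(U_l)}}(x)\,dx\leq C\sum_lr_l^\beta .\]
By Fatou's lemma along a sequence of such covers, $\ha(E\cap X^{-1}(x))\leq\beta-mh'$ for almost every $x$. Thus $\ha(E\cap X^{-1}(x))\leq\ha E-mh$ for almost every $x$.

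\textit{Lower bounds in (a) and (b).} There is nothing to prove if $\ha E=0$. Otherwise, let $0<\beta<\ha E$ and let $\nu$ be a probability measure, carried by a compact subset of $E$, such that
\begin{equation}\label{eq:frostman}
\nu(A)\leq c\,(\diam A)^\beta\qquad\text{for all Borel sets }A.
\end{equation}
The diameter of $B(t,R)$ is at most $c(\min_iR_i)^{1/h}$, so $\nu$ is $\beta/h$-regular. Theorem \ref{thm:dim} then proves (a). Since $X(E)$ is a projection of the graph, it also proves (b) when $\ha E\leq mh$.

Assume now that $\beta>mh$, and consider the field $(t,X(t))$. Take radii $r_1,\ldots,r_N$ for its deterministic components and $R_1,\ldots,R_m$ for the others. Let $r$ be the smallest of all these radii and let $R_*:=\min_iR_i$. The corresponding set $B$ of Definition \ref{def:frostman} is covered by $c\prod_l(r_l/r)$ cubes of side $r$. Each of them meets $B$ in a set of measure at most
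\[ c\min\{r,R_*^{1/h}\}^\beta\leq c\,r^{\beta-mh}R_*^m\leq c\,r^{\beta+m(1-h)}\prod_{i=1}^m\frac{R_i}r .\]
So $\nu$ is $(\beta+m(1-h))$-regular for this field, and Theorem \ref{thm:dim} proves (b).

\textit{Lower bounds in (c) and (d).} Let $\nu$ satisfy \eqref{eq:frostman} with $\beta>mh$. Take $\eta\in(0,1]$ so small that $\kappa:=\beta-mh(1+\eta)>0$. For a cube $Q\in\mathcal{D}_n$ of $\R^N$, let $\nu_Q$ be the restriction of $\nu$ to $Q$. By \eqref{eq:frostman}, $\mathcal{E}_\eta(\nu)$ is finite and $\mathcal{E}_\eta(\nu_Q)\leq c\,\nu(Q)2^{-n\kappa}$. Theorem \ref{thm:local} shows that $\mathcal{L}_\nu\in L^p(\R^m)$ almost surely and that
\[ \E\|\mathcal{L}_{\nu_Q}\|_{L^p}^p\leq c\,\nu(Q)\,2^{-n\kappa(p-1)}.\]
Let $0<\kappa'<\kappa$. Summing over $Q$ and $n$, we find that, almost surely, for almost every $x$,
\begin{equation}\label{eq:fibres}
\sum_{n\in\N}2^{n\kappa'(p-1)}\sum_{Q\in\mathcal{D}_n}\mathcal{L}_{\nu_Q}(x)^p<\infty .
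\end{equation}
Fix such an outcome and disintegrate $\nu$ along $X$. For almost every $x$ with $\mathcal{L}_\nu(x)>0$, the conditional probability $\nu^x$ is carried by $E\cap X^{-1}(x)$ and satisfies $\mathcal{L}_{\nu_Q}(x)=\mathcal{L}_\nu(x)\nu^x(Q)$ for all dyadic cubes $Q$. By \eqref{eq:fibres} and Lemma \ref{lem:mass}, $\ha(E\cap X^{-1}(x))\geq\kappa'$. Letting $\eta$ decrease to $0$ and $\kappa'$ increase along sequences, we get, almost surely,
\[ \ha(E\cap X^{-1}(x))\geq\beta-mh\qquad\text{for almost every $x$ such that }\mathcal{L}_\nu(x)>0 .\]
The set of these $x$ has positive Lebesgue measure, and (c) follows by letting $\beta$ increase to $\ha E$. For (d), take $E=T$, $\beta=N$, and let $\nu$ be normalized Lebesgue measure. The level set at $x$ then has dimension $N-mh$ for $X_*\nu$-almost every $x$, which is the claim.
\end{proof}

\begin{Rmk}
Arbitrary Borel drifts $g:T\to\R^m$ are covered as well. It suffices to apply Corollary \ref{cor:universal} to the field $(t,y)\mapsto(t,X(t)+y)$ on bounded parts of the graph of $g$. In particular, the formulas of Peres and Sousi \cite{PeresSousi} for the Hausdorff dimension of the graph of fractional Brownian motion with drift hold for every centred process with $N=1$ which satisfies the assumption of Theorem \ref{thm:index}.
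\end{Rmk}

\section{Complements for multifractional Hermite processes}\label{sec:hermite}

We apply the previous results to the field $(t,h)\mapsto X_d(t,h)$ of \eqref{eq:generator}, taken in its continuous modification. We need a two-sided estimate of its increments. The upper bound below is contained in \cite[Proposition 2.2]{Loosveldt}. In the lower bound given there, the term $|h-h'|$ comes with a negative sign, which is not sufficient for irregular Hurst functions.

\begin{Lemma}\label{lem:twosided}
Let $d\geq1$ and let $I\subset(0,\infty)$ and $K\subset(\frac12,1)$ be compact intervals. There is $r_0>0$ such that
\[ \|X_d(t,h)-X_d(s,h')\|_{L^2(\Omega)}\asymp|t-s|^h+|h-h'| \]
for all $s,t\in I$ with $|t-s|\leq r_0$ and all $h,h'\in K$.
\end{Lemma}

\begin{proof}
Let $k_{t,h}:=\int_0^tf_h(u,\cdot)\,du$. By the Wiener--It\^o isometry, we have to estimate the norm in $L^2(\R^d)$ of
\[ (k_{t,h}-k_{s,h})+(k_{s,h}-k_{s,h'}).\]

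Choose $\frac12<h_-<\min K$ and $\max K<h_+<1$. Wherever $f_h(u,\bx)>0$, we have
\[ \partial_hf_h(u,\bx)=\frac1d\,f_h(u,\bx)\log\prod_{\ell=1}^d(u-x_\ell).\]
So $|\partial_hf_h|\leq c(f_{h_-}+f_{h_+})$ for $h\in K$. By dominated convergence, $(s,h)\mapsto\partial_hk_{s,h}$ is continuous from $I\times K$ to $L^2(\R^d)$. Hence $k_{s,h}-k_{s,h'}=(h-h')g$, where
\[ g:=\int_0^1(\partial_hk)_{s,\,h'+\tau(h-h')}\,d\tau \]
ranges over a compact subset $\mathcal{K}$ of $L^2(\R^d)$. Every such $g$ is positive on $(-\infty,-1)^d$, because $s>0$. Thus $0\notin\mathcal{K}$, and $\|k_{s,h}-k_{s,h'}\|_{L^2}\asymp|h-h'|$.

By self-similarity and stationarity of increments,
\[ \|k_{t,h}-k_{s,h}\|_{L^2}=\|k_{1,h}\|_{L^2}\,|t-s|^h\asymp|t-s|^h .\]
For $t\neq s$, let $e:=|t-s|^{-h}(k_{t,h}-k_{s,h})$. The exponent in $f_h$ stays in a compact subset of $(-1,0)$. So, for every bounded and compactly supported function $\phi$, we have $|\langle e,\phi\rangle|\leq c_\phi|t-s|^{1-h}$. These functions are dense in $L^2(\R^d)$, the vectors $e$ are bounded, and $\mathcal{K}$ is compact. It follows that $\sup_{g\in\mathcal{K}}|\langle e,g\rangle|$ tends to $0$ with $|t-s|$, uniformly in the other parameters.

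For $|t-s|$ small enough, the inner product of the two differences is therefore at most half the product of their norms, in absolute value. The norm of their sum is then comparable to the sum of their norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hermite}]
We may assume that $K$ is a non-degenerate interval. Cover $(0,\infty)$ by countably many compact intervals $I\subset(0,\infty)$ of length at most $1$, so short that the estimate of Lemma \ref{lem:twosided} holds on the whole of $T:=I\times K$, both for the order $d$ and for the order $1$. On $T$, the fields $X_d$ and $X_1$ satisfy Condition \ref{cond} and have comparable pseudo-distances. So do the two-component fields $(t,X_d(t,h))$ and $(t,X_1(t,h))$.

The set $E_I:=\{(t,H(t)):t\in E\cap I\}$ is a Borel subset of $T$. Its images under $X_d(t,h)$ and under $(t,X_d(t,h))$ are the image and the graph of $X_d^{H(\cdot)}$ over $E\cap I$. By Corollary \ref{cor:universal}, their Hausdorff dimensions are almost surely constant and are the same as for $d=1$. The countable stability of the Hausdorff dimension gives the statement for $E$.

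Finally, let $\nu$ be the image of Lebesgue measure on $I$ under $t\mapsto(t,H(t))$. By Lemma \ref{lem:twosided},
\[ \mathcal{E}_\eta(\nu)\leq c\iint_{I^2}|t-s|^{-(1+\eta)\max K}\,ds\,dt,\]
which is finite for $\eta$ small. By Theorem \ref{thm:local}, the occupation measure of $X_d^{H(\cdot)}$ on each $I$ is almost surely absolutely continuous. The same then holds on every bounded interval of $\R_+$.
\end{proof}

\begin{Rmk}
Assume, as in \cite{Loosveldt}, that on every compact interval $I$ the function $H$ is H\"older continuous of some order larger than $\min_IH$. By \cite[Theorem 2.17]{Loosveldt}, the upper box-counting dimension of the graph over $I$ is at most $2-\min_IH$ for every $d$, and its Hausdorff dimension equals this value for $d=1$. Theorem \ref{thm:hermite} then shows that both dimensions equal $2-\min_IH$ for every $d$, as conjectured there.
\end{Rmk}

\end{document}
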